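\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A direct construction of trapped modes\\ in zigzag graphene nanoribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the continuous Dirac model of a zigzag graphene nanoribbon with a weak localized potential. Kozlov, Nazarov and Orlof proved that a potential of size $\sqrt\eps$ can create a trapped mode at a distance of order $\eps$ below any threshold. We give a short self-contained proof of their theorem. It rests on one $L^2$ estimate for the equation without potential and on a contraction whose fixed point is the trapped mode itself. No scattering theory is needed. The potential can be taken smooth and supported in any prescribed open set, and for a fixed bounded support the size $\sqrt\eps$ is optimal.
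\end{abstract}

\section{Introduction}

Electrostatic barriers confine electrons in graphene poorly, because massless Dirac particles tunnel through them \cite{Kat}. In a nanoribbon a very weak potential can nevertheless bind an electron, if it is shaped so that the bound state does not radiate along the ribbon. This paper is about the construction of such potentials for ribbons with zigzag edges.

In the continuous model \cite{Brey,Castro} the ribbon is the strip $\Pi=(0,1)\times\mathbb R$. A long-range potential does not mix the two valleys, and in one of them the wave function $w=(u,v)$ satisfies
\begin{equation}
\D w+\delta\cP w=\omega w,\qquad
\D=\begin{pmatrix}0&-i\partial_x+\partial_y\\ -i\partial_x-\partial_y&0\end{pmatrix},
\label{dirac}
\end{equation}
together with the zigzag conditions
\begin{equation}
u(0,y)=0,\qquad v(1,y)=0.\label{bc}
\end{equation}
Here $\omega$ is the scaled energy, $\delta$ is a small real number, and $\cP$ is a real, continuous, compactly supported function with $\sup|\cP|\le1$. The system for the other valley is the complex conjugate of this one. A \emph{trapped mode} is a non-zero solution of \eqref{dirac}, \eqref{bc} in $L^2(\Pi)$. At the energies considered below, the corresponding eigenvalue is always embedded in the continuous spectrum (Sect.~\ref{sub:loc}).

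The thresholds come from the dispersion relation $\omega^{-2}=\kappa^{-2}\sin^2\kappa$. For $N=2,3,\dots$ let $\kappa_N$ be the point of $((N-1)\pi,N\pi)$ where the right-hand side is largest, and let $\omega_N>0$ be the corresponding energy. Thus
\begin{equation}
\cos\kappa_N=\frac{\sin\kappa_N}{\kappa_N},\qquad \omega_N^2=1+\kappa_N^2.\label{thr}
\end{equation}
Our main aim is a short proof of the following theorem.

\begin{theorem}\label{Texist}
Let $N\ge2$ and let $Q$ be a non-empty bounded open subset of $\Pi$. There are positive numbers $\eps_N$ and $c_1$ with the following property. For each $\eps\in(0,\eps_N)$ one can find a real potential $\cP\in C_0^\infty(Q)$, $\sup|\cP|\le1$, such that problem \eqref{dirac}, \eqref{bc} with
\[
\delta=c_1\sqrt\eps,\qquad \omega^{-1}=\omega_N^{-1}+\eps
\]
has a trapped mode.
\end{theorem}

Apart from the smoothness of $\cP$ and the free choice of $Q$, this is the main theorem of Kozlov, Nazarov and Orlof \cite[Theorem 1.1]{KNO}. Their separate theorem on multiplicity and on other energies is neither used nor reproved here. Our argument also shows that the order of $\delta$ cannot be lowered.

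\begin{theorem}\label{Tsharp}
For $N$ and $Q$ as above there are positive numbers $\eps_0$ and $c_0$ such that problem \eqref{dirac}, \eqref{bc} has no trapped modes if $\omega^{-1}=\omega_N^{-1}+\eps$, $0<\eps<\eps_0$, $|\delta|<c_0\sqrt\eps$ and $\cP$ vanishes outside $Q$.
\end{theorem}

Embedded eigenvalues in waveguides are often obtained from a symmetry which separates them from the propagating waves \cite{ELV}. Otherwise the perturbation has to be tuned. Nazarov \cite{Na11,Na13} developed a general way of doing so by means of the augmented scattering matrix. This is the method of \cite{KNO}; see also the earlier note \cite{KNOnote} and the sequel \cite{KNOarm} on armchair ribbons. In the zigzag case it calls for exponentially growing waves and their symplectic normalization, a Fredholm theory in weighted spaces for a non-elliptic boundary value problem, the unitarity and analyticity of the augmented matrix, and a criterion for trapping in terms of that matrix.

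We use none of these, and work with real wave vectors in $L^2(\Pi)$ only. If a localized source $f$ is orthogonal to the propagating waves, then $(\D-\omega)^{-1}f$ lies in $L^2(\Pi)$. Near the threshold it is almost a multiple of one explicit function $W$. For every $w$ close to $W$, a finite linear system gives a real potential $P_w$ such that $P_ww$ is a source of this kind. Solving the free equation with this source leads to a contraction, and its fixed point is the trapped mode.

Several ingredients have precedents. Tuning finitely many parameters against products of threshold and propagating waves is the idea of \cite{Na11,KNO}, where the contraction principle is applied to the parameters. The facts about the dispersion relation in Proposition~\ref{Pdisp} are essentially in \cite{KNO}, and Lemma~\ref{Lonto} plays the role of their Lemma~2; both are proved here from scratch. Splitting off a rank-one singularity of the resolvent is the classical weak coupling method \cite{Simon,Gad}. Orthogonality to the propagating waves is a familiar condition for an embedded eigenvalue, see \cite{AHM}, and a Fourier construction of near-threshold trapped modes for a scalar waveguide is given in \cite{ZMRP}.

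Sect.~\ref{sec:free} deals with the equation without potential and ends with the $L^2$ estimate. The potentials $P_w$ are built in Sect.~\ref{sec:pot}. Both theorems are proved in Sect.~\ref{sec:trap}.

\section{Dirac equation}\label{sec:free}

\subsection{Problem statement}

We write $\|\cdot\|$ and $\|\cdot\|_Q$ for the $L^2$ norms of vector functions on $\Pi$ and on $Q$. We put $(f,g)=\int_\Pi f\cdot\overline g\,dxdy$ whenever the integral converges. The norm and the scalar product in $L^2(I)$, $I=(0,1)$, are $\|\cdot\|_I$ and $\langle\cdot,\cdot\rangle$. The positive constants $C$ and $c$ do not depend on $\eps$.

As in \cite{KNO}, the domain $\cH$ of $\D$ consists of all $w\in L^2(\Pi)$ such that $\D w\in L^2(\Pi)$ and \eqref{bc} holds; the traces exist in $H^{-1}(\mathbb R)$. The Fourier transform $\hat w(\lambda)=\int_{\mathbb R}e^{i\lambda y}w(\cdot,y)\,dy$, $\lambda\in\mathbb R$, turns $\D$ into the family of operators
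\[
\D(\lambda)=\begin{pmatrix}0&-i\partial_x-i\lambda\\ -i\partial_x+i\lambda&0\end{pmatrix}
\]
in $L^2(I)$, defined on pairs $(U,V)$ of $H^1$ functions with $U(0)=V(1)=0$. The two off-diagonal entries are adjoint to each other, so $\D(\lambda)$ is self-adjoint. A function $w\in L^2(\Pi)$ belongs to $\cH$ exactly when $\hat w(\lambda)$ is in the domain of $\D(\lambda)$ for almost every $\lambda$ and $\D(\lambda)\hat w(\lambda)$ is square integrable. In particular, $(\D w,w)$ is real for $w\in\cH$.

\subsection{Solutions with real wave vector $\lambda$}

For real $\lambda$ and $\omega$ let $\kappa^2=\omega^2-\lambda^2$ and
\[
a(x)=\omega\,\frac{\sin\kappa x}{\kappa},\qquad
b(x)=\cos\kappa x-\lambda\,\frac{\sin\kappa x}{\kappa}.
\]
These functions are even in $\kappa$, hence real and analytic in $(x,\lambda,\omega)\in\mathbb R^3$. They satisfy
\begin{equation}
a'=\lambda a+\omega b,\qquad b'=-\omega a-\lambda b,\qquad a(0)=0,\quad b(0)=1.\label{ode}
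\end{equation}
It follows that
\[
\phi(x)=\big(a(x),-ib(x)\big),\qquad \psi(x)=\big(b(1-x),-ia(1-x)\big)
\]
are annihilated by the differential expression $\D(\lambda)-\omega$. The first meets the boundary condition at $x=0$ and the second at $x=1$. Put
\[
S=\frac{\sin\kappa}{\kappa},\qquad \F(\lambda,\omega)=b(1)=\cos\kappa-\lambda S,
\]
and
\[
\big(K(\lambda,\omega)g\big)(x)=\psi(x)\int_0^x g\cdot\overline\phi\,ds+\phi(x)\int_x^1 g\cdot\overline\psi\,ds .
\]
The operator $K$ is bounded in $L^2(I)$ and depends smoothly on $(\lambda,\omega)$ in the operator norm.

\begin{lemma}\label{Lgreen}
{\rm(i)} If $\F(\lambda,\omega)\ne0$, then $\omega$ is not in the spectrum of $\D(\lambda)$, and $(\D(\lambda)-\omega)^{-1}=K/\F$.

{\rm(ii)} If $\F(\lambda,\omega)=0$, then $Kg=\omega S\,\langle g,\phi\rangle\,\phi$.
\end{lemma}

\begin{proof}
(i) The function $Kg$ satisfies both boundary conditions, and
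\begin{align*}
(\D(\lambda)-\omega)Kg
&=-i\begin{pmatrix}0&1\\1&0\end{pmatrix}\big((g\cdot\overline\phi)\psi-(g\cdot\overline\psi)\phi\big)\\
&=\big(b(x)b(1-x)-a(x)a(1-x)\big)\,g .
\end{align*}
By \eqref{ode} the factor in front of $g$ does not depend on $x$, so it equals $b(1)=\F$. Thus the self-adjoint operator $\D(\lambda)-\omega$ is surjective, hence also injective, and its inverse is $K/\F$.

(ii) If $b(1)=0$, then $\psi(0)=a(1)\phi(0)$, and therefore $\psi=a(1)\phi=\omega S\phi$.
\end{proof}

\subsection{Location of the wave vector $\lambda$}\label{sub:loc}

Fix $N\ge2$ and introduce
\[
\omega_\eps=(\omega_N^{-1}+\eps)^{-1},\qquad
\mu=\kappa_N\sqrt{2\omega_N\eps},\qquad
d=\sqrt{(\lambda-1)^2+\mu^2}.
\]
Let also $S_N=\kappa_N^{-1}\sin\kappa_N$, which is not zero.

\begin{prop}\label{Pdisp}
{\rm(i)} For $\omega>1$ the real roots of $\F(\cdot,\omega)$ form a non-empty finite subset of $(-\omega,\omega)$. At each of them $S\neq0$, and those different from $1$ are simple.

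{\rm(ii)} As $d\to0$,
\[
\F(\lambda,\omega_\eps)=\frac{\omega_N^2S_N}{2\kappa_N^2}\,d^2+O(d^3).
\]
\end{prop}

\begin{proof}
(i) At a root, $\cos\kappa=\lambda S$, so $1=\cos^2\kappa+\kappa^2S^2=\omega^2S^2$. This gives $S\ne0$. It also excludes $|\lambda|\ge\omega$, since then $\kappa\in i\mathbb R$ and $S\ge1$. The analytic function $\F(\cdot,\omega)$ takes the values $1\mp\omega$ of opposite signs at $\lambda=\pm\omega$, so its set of real roots is non-empty and finite. Differentiation gives, for $\kappa\neq0$,
\begin{equation}
\partial_\lambda\F=\frac{\lambda^2\F+\omega^2(\lambda-1)S}{\kappa^2},\qquad
\partial_\omega\F=-\omega S-\frac{\lambda\omega}{\kappa^2}\big(\F+(\lambda-1)S\big).
\label{der}
\end{equation}
By the first formula, every real root $\lambda\ne1$ is simple.

(ii) At the point $(1,\omega_N)$ we have $\kappa=\kappa_N$, and \eqref{thr}, \eqref{der} give
\[
\F=\partial_\lambda\F=0,\qquad \partial_\lambda^2\F=\omega_N^2S_N/\kappa_N^2,\qquad \partial_\omega\F=-\omega_NS_N .
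\]
Since $\omega_\eps-\omega_N=-\omega_N^2\eps+O(\eps^2)$ and $\eps=O(d^2)$, the claim is Taylor's formula.
\end{proof}

Every real root gives a bounded solution $e^{-i\lambda y}\phi(x)$ of the problem without potential. Cutting it off on longer and longer intervals away from the support of $\cP$ produces a Weyl sequence. Hence every $\omega>1$ lies in the continuous (essential) spectrum of \eqref{dirac}, \eqref{bc}.

Let $\lambda_1^0,\dots,\lambda_n^0$ be the real roots of $\F(\cdot,\omega_N)$ different from $1$. We shall not need the value of $n$. By the implicit function theorem they continue, for small $\eps$, to real roots $\lambda_j$ of $\F(\cdot,\omega_\eps)$, with $\lambda_j\to\lambda_j^0$ as $\eps\to0$. The \emph{propagating waves} are
\[
w_j(x,y)=e^{-i\lambda_jy}\phi(x;\lambda_j,\omega_\eps),\qquad j=1,\dots,n,
\]
and $w_j^0$ denotes the same wave at $\eps=0$. The \emph{threshold wave} and its damped version are
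\[
w_0(x,y)=e^{-iy}\phi_0(x),\qquad W=e^{-\mu|y|}w_0,\qquad\text{where }\ \phi_0=\phi(\cdot\,;1,\omega_N).
\]
Note that
\begin{equation}
\hat W(\lambda)=2\mu d^{-2}\phi_0,\qquad \|W-w_0\|_Q\le C\mu .\label{W}
\end{equation}

\subsection{Non-homogeneous problem}

From now on $\omega=\omega_\eps$, and $\eps>0$ is sufficiently small. We put
\[
\sigma=\frac{\omega_N\mu}{\kappa_N^2}=\frac{\sqrt{2\omega_N^3}}{\kappa_N}\,\sqrt\eps
\]
and define the space of non-radiating sources
\[
\cL=\{f\in L^2(\Pi):\ f=0\text{ outside }Q,\ \ (f,w_j)=0\text{ for }j=1,\dots,n\}.
\]

\begin{theorem}\label{Tfree}
For every $f\in\cL$ the equation $(\D-\omega)z=\sigma f$ has a unique solution $z\in\cH$. It has the form
\[
z=(f,w_0)\,W+Rf,
\]
where $R:\cL\to L^2(\Pi)$ is linear and $\|Rf\|\le C\mu^{1/2}\|f\|$.
\end{theorem}

\begin{proof}
Let $k(\lambda)=K(\lambda,\omega)\hat f(\lambda)$. By Lemma~\ref{Lgreen}(i), the only possible solution is given by $\hat z=\sigma k/\F$. In view of \eqref{W}, this means $\widehat{Rf}=\sigma r$, where
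\begin{equation}
r(\lambda)=\frac{k(\lambda)}{\F(\lambda,\omega)}-\frac{2\kappa_N^2}{\omega_Nd^2}\,(f,w_0)\,\phi_0 .\label{r}
\end{equation}
It suffices to show that, for almost all real $\lambda$,
\begin{equation}
\|r(\lambda)\|_I\le C\big(d^{-1}\|f\|+\|\hat f(\lambda)\|_I\big).\label{est}
\end{equation}
Indeed, $\int_{\mathbb R}d^{-2}\,d\lambda=\pi/\mu$, so Plancherel's theorem then gives $\|Rf\|\le C\sigma\mu^{-1/2}\|f\|\le C\mu^{1/2}\|f\|$. Moreover, $\hat z$ and $\D(\lambda)\hat z=\omega\hat z+\sigma\hat f$ are then square integrable, so that $z\in\cH$.

Since $Q$ is bounded, $\|\hat f(\lambda)\|_I+\|\partial_\lambda\hat f(\lambda)\|_I\le C\|f\|$. The same bound follows for $k$ and $\partial_\lambda k$ on $|\lambda|\le\omega_N+1$. We fix a small $\rho>0$, independent of $\eps$, and distinguish three cases.

(1) $|\lambda-1|<\rho$. Compare $k(\lambda)$ with $K(1,\omega_N)\hat f(1)$. As $\langle\hat f(1),\phi_0\rangle=(f,w_0)$, Lemma~\ref{Lgreen}(ii) and Proposition~\ref{Pdisp}(ii) give
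\[
k(\lambda)=\omega_NS_N(f,w_0)\phi_0+O(d\,\|f\|),\qquad
\frac1{\F}=\frac{2\kappa_N^2}{\omega_N^2S_Nd^2}\big(1+O(d)\big).
\]
The product of the leading terms is exactly the term subtracted in \eqref{r}, and \eqref{est} follows.

In the other two cases $d\ge\rho$, so the subtracted term is $O(d^{-1}\|f\|)$ and only $k/\F$ has to be estimated.

(2) $|\lambda-1|\ge\rho$ and $|\lambda|\le\omega_N+1$. By Lemma~\ref{Lgreen}(ii),
\begin{equation}
k(\lambda_j)=\omega S\,(f,w_j)\,\phi(\cdot\,;\lambda_j,\omega),\label{kj}
\end{equation}
which vanishes for $f\in\cL$. Hence $\|k(\lambda)\|_I\le C|\lambda-\lambda_j|\,\|f\|$. In a fixed open interval around the simple root $\lambda_j^0$ we have $|\partial_\lambda\F|\ge c$, and so $|\F|\ge c|\lambda-\lambda_j|$. On the compact set left after removing these $n$ intervals, $\F(\cdot,\omega_N)$ has no roots, so $|\F|\ge c$ there for small $\eps$. Altogether $\|k/\F\|_I\le C\|f\|$. This is enough, since $d$ is bounded in the present case.

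(3) $|\lambda|>\omega_N+1$. By Proposition~\ref{Pdisp}(i) and Lemma~\ref{Lgreen}(i), the self-adjoint operator $\D(\lambda)$ has no spectrum in $(1,\omega_N+1)$. As $2\le\omega\le\omega_N$, the norm of $(\D(\lambda)-\omega)^{-1}$ is at most $1$. Thus $\|k/\F\|_I\le\|\hat f(\lambda)\|_I$.
\end{proof}

\section{Choice of the potential}\label{sec:pot}

Given $w$ close to $W$, we look for a real function $P\in C_0^\infty(Q)$ such that $Pw\in\cL$ and $\Re(Pw,w_0)=1$. This is the real-linear system $L_wP=\mathbf e$, where
\[
L_wP=\big(\Re(Pw,w_0),\,(Pw,w_1),\dots,(Pw,w_n)\big)\in\mathbb R\times\mathbb C^n,\qquad \mathbf e=(1,0,\dots,0).
\]
For $\eps=0$ and $w=w_0$ the map $L_w$ becomes
\[
L^0P=\big((Pw_0,w_0),\,(Pw_0,w_1^0),\dots,(Pw_0,w_n^0)\big).
\]

\begin{lemma}\label{Lonto}
$L^0$ maps the space of real functions in $C_0^\infty(Q)$ onto $\mathbb R\times\mathbb C^n$.
\end{lemma}

\begin{proof}
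Put $w_0^0=w_0$, $\lambda_0^0=1$ and $\nu_j=\lambda_j^0-1$ for $j=0,\dots,n$. Then $w_0\cdot\overline{w_j^0}=e^{i\nu_jy}p_j(x)$. Here $p_j=a_0a_j+b_0b_j$, and $a_j,b_j$ are the functions $a,b$ at $(\lambda_j^0,\omega_N)$. By \eqref{ode},
\[
p_j(0)=1,\qquad p_j'(0)=-2-\nu_j .
\]
Suppose that a real-linear functional vanishes on the range of $L^0$. Then its coefficients $\gamma_0\in\mathbb R$, $\gamma_1,\dots,\gamma_n\in\mathbb C$ satisfy
\[
\Re\sum_{j=0}^n\gamma_je^{i\nu_jy}p_j(x)=0
\]
in $Q$, and by analyticity in the whole plane. Let $h(y)=\sum_{j=0}^n\gamma_je^{i\nu_jy}$. Evaluating the identity and its $x$-derivative at $x=0$, we get
\[
\Re h=0,\qquad \Re(-2h+ih')=0 .
\]
Hence $\Re h'=\Im h'=0$. The numbers $\nu_1,\dots,\nu_n$ are distinct and non-zero, so $\gamma_1=\dots=\gamma_n=0$. Finally $\gamma_0=\Re h=0$.
\end{proof}

Choose a real basis of $\mathbb R\times\mathbb C^n$ containing $\mathbf e$, and a preimage under $L^0$ of each basis vector. Let $\Phi$ be the preimage of $\mathbf e$, and let $E\subset C_0^\infty(Q)$ be the real span of all these preimages, with the supremum norm. The space $E$ has dimension $2n+1$ and does not depend on $\eps$. The map $L^0:E\to\mathbb R\times\mathbb C^n$ is invertible. Consider the ball
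\[
\cB=\{w\in L^2(\Pi):\ \|w-W\|\le\mu^{1/4}\}.
\]

\begin{lemma}\label{Lpot}
For small $\eps$ and each $w\in\cB$ there is a unique $P_w\in E$ with $L_wP_w=\mathbf e$. As $\eps\to0$, $P_w\to\Phi$ in $E$ uniformly in $w\in\cB$. Moreover,
\begin{equation}
\|P_ww\|\le C,\qquad \|P_ww-P_{\tilde w}\tilde w\|\le C\|w-\tilde w\|\qquad\text{for }w,\tilde w\in\cB.\label{lip}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{W}, $\|w-w_0\|_Q\le C\mu^{1/4}$ on $\cB$. Also $w_j\to w_j^0$ uniformly on $Q$. Thus $L_w\to L^0$ as operators on $E$, uniformly in $w\in\cB$. For small $\eps$ the operators $L_w$ therefore have uniformly bounded inverses, and $P_w=L_w^{-1}\mathbf e\to\Phi$. Since $L_w$ is real-linear in $w$,
\[
P_w-P_{\tilde w}=L_w^{-1}L_{\tilde w-w}P_{\tilde w}.
\]
Hence $\sup|P_w-P_{\tilde w}|\le C\|w-\tilde w\|$. Together with $\sup|P_w|\le C$ and $\|w\|_Q\le C$, this gives \eqref{lip}.
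\end{proof}

\section{Trapped modes}\label{sec:trap}

\subsection{Proof of Theorem \ref{Texist}}

For every $w\in\cB$ the source $P_ww$ belongs to $\cL$, so we may define
\[
T(w)=W+R(P_ww).
\]
By Theorem~\ref{Tfree} and \eqref{lip},
\[
\|T(w)-W\|\le C\mu^{1/2},\qquad \|T(w)-T(\tilde w)\|\le C\mu^{1/2}\|w-\tilde w\| .
\]
For small $\eps$ the map $T$ is therefore a contraction of the closed ball $\cB$ into itself. Let $w$ be its fixed point and put $f=P_ww$.

By construction $(f,w_0)=1+it$ with a real $t$; in particular $w\ne0$. Theorem~\ref{Tfree} says that
\[
z=(1+it)W+Rf=w+itW
\]
belongs to $\cH$ and solves $(\D-\omega)z=\sigma f$. We claim that $t=0$. The number $(f,z)=\sigma^{-1}((\D-\omega)z,z)$ is real because $\D$ is symmetric. The number $(f,w)=(P_ww,w)$ is real because $P_w$ is real. Hence
\[
0=\Im(f,z-w)=-t\,\Re(f,W).
\]
By \eqref{W} and \eqref{lip}, $\Re(f,W)=1+O(\mu)\neq0$, and the claim follows.

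Thus $w=z\in\cH$ and
\[
\D w-\sigma P_ww=\omega w .
\]
Fix any $M>\sup|\Phi|$ and put
\[
\cP=-M^{-1}P_w,\qquad \delta=M\sigma=c_1\sqrt\eps,\qquad c_1=M\kappa_N^{-1}\sqrt{2\omega_N^3}.
\]
By Lemma~\ref{Lpot}, $\sup|\cP|\le1$ for small $\eps$. So $w$ is the required trapped mode. \qed

\medskip
The proof also gives the shape of the mode: $w=e^{-\mu|y|}w_0+O(\eps^{1/4})$ in $L^2(\Pi)$. Furthermore, the equation $L^0\Phi=\mathbf e$ is preserved by shifts of $\Phi$ along the ribbon. Averaging many shifts with disjoint supports makes $\sup|\Phi|$ as small as we like. Hence any prescribed $c_1>0$, for instance $c_1=1$, is admissible if $Q$ is a sufficiently long rectangle, independent of $\eps$.

\subsection{Proof of Theorem \ref{Tsharp}}

Let $w\in\cH$ solve \eqref{dirac} and put $f=-\sigma^{-1}\delta\cP w$. Then $f$ vanishes outside $Q$ and $(\D-\omega)w=\sigma f$. Hence $\hat w=\sigma k/\F$, where $k=K\hat f$ is continuous in $\lambda$. Since $\hat w$ is square integrable near the roots $\lambda_j$ of $\F$, we must have $k(\lambda_j)=0$. By \eqref{kj} this means $f\in\cL$. Now Theorem~\ref{Tfree} gives
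\[
\|w\|_Q\le C\|f\|\le C|\delta|\,\eps^{-1/2}\|w\|_Q .
\]
If $C|\delta|<\sqrt\eps$, then $w=0$ in $Q$. Thus $f=0$, and $w=0$ by the uniqueness in Theorem~\ref{Tfree}. \qed

\end{document}
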